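\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\rmd}{\mathrm{d}}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Morse--Smale flows and higher signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the mapping torus of a Morse--Smale diffeomorphism, in any
dimension, admits no map of non-zero degree to a closed negatively curved
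manifold, and that every non-singular Morse--Smale flow on a closed
negatively curved manifold has a contractible closed orbit. Over a
torsion-free hyperbolic group, a bordism class has a multiple represented by
a Morse--Smale mapping torus if and only if its higher signatures vanish
outside degree one.
\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Morgan~\cite{morg79}, the closed, orientable, prime
$3$-manifolds that carry a non-singular Morse--Smale flow are graph
manifolds. Hyperbolic geometry is therefore incompatible with the simplest
kind of dynamics in dimension~$3$. From dimension $4$ onwards this
obstruction seems to disappear, since Asimov~\cite{asim75} constructed such
flows on all closed manifolds of Euler characteristic zero. However, his
theorem allows contractible closed orbits, and so it says nothing about
suspensions of diffeomorphisms.

In this paper we show that negative curvature remains an obstruction in all
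dimensions once those orbits are excluded, and we determine the exact extent
of the obstruction up to rational bordism. Unless stated otherwise, manifolds
are smooth, closed and oriented, and diffeomorphisms preserve the
orientation.

\begin{defn}
Let $c\colon M\rightarrow B\Gamma$ be a map from a manifold to the
classifying space of a torsion-free group. A non-singular Morse--Smale flow
on $M$ is \emph{essential} if each of its closed orbits is non-trivial in
$\Gamma$ or in $H_1(M;\Q)$.
\end{defn}

The suspension of a Morse--Smale diffeomorphism $f$ is an essential flow on
the mapping torus~$M_f$ for any choice of~$c$, because every closed orbit has
positive degree over the base circle.

Write $L(M)$ for the total Hirzebruch class of~$M$. The \emph{higher
signatures} of $(M,c)$ are the homogeneous components
\[ \sigma_d(M,c)\in H_d(\Gamma;\Q)\]
of the class $c_*(L(M)\cap[M])$. They depend only on the bordism class
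$[M,c]\in\Omega_n(B\Gamma)$, where $n=\dim M$. The top one is
$\sigma_n=c_*[M]$, and $\sigma_0$ is the signature of~$M$.

\begin{thm}
\label{thm:main}
Let $\Gamma$ be a torsion-free word hyperbolic group, and let
$c\colon M\rightarrow B\Gamma$ be a map.
\begin{enumerate}
\item[(a)] If $M$ carries an essential non-singular Morse--Smale flow, then
$\sigma_d(M,c)=0$ for all $d\neq 1$.
\item[(b)] If $\sigma_d(M,c)=0$ for all $d\neq 1$, then a positive multiple
of $[M,c]$ is represented by the mapping torus of a Morse--Smale
diffeomorphism of a (possibly disconnected) manifold.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:negative}
Let $X$ be a closed, connected manifold of dimension at least~$2$ with
negative sectional curvature.
\begin{enumerate}
\item[(i)] Every non-singular Morse--Smale flow on $X$ has a contractible
closed orbit. Here $X$ need not be orientable.
\item[(ii)] If the mapping torus of a diffeomorphism $f$ admits a map of
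non-zero degree to~$X$, then $f$ is not isotopic to a Morse--Smale
diffeomorphism. The diffeomorphisms in a $C^1$-open and dense subset of the
isotopy class of $f$ have a transverse homoclinic point, and hence positive
topological entropy.
\end{enumerate}
\end{cor}

\begin{rem}
We comment on earlier work and on what is left open.

The problem of deciding which isotopy classes contain a Morse--Smale
diffeomorphism was translated by Shub--Sullivan~\cite{shsu75} and
Franks--Shub~\cite{frsh81} into a problem about chain maps, for simply
connected manifolds of dimension at least~$6$. See \cite{wawi26} for recent
work on minimal entropy in that setting. Maller~\cite{mall80} gave a chain
level criterion over the group ring for other fundamental groups.
Theorem~\ref{thm:main} provides an obstruction that can be read off from the
bordism class of the mapping torus. Without the Morse--Smale condition, the
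representation of bordism classes by mapping tori was studied by
Neumann~\cite{neum71,neum75} and Quinn~\cite{quin79}, and in odd dimensions
the higher signatures do not obstruct it; cf.\ Section~\ref{section:example}.

The vanishing theorems for the simplicial volume due to Gromov~\cite{grom82}
and Yano~\cite{yano82} do not apply directly. Gromov's theorem requires an
amenable cover of multiplicity at most~$n$, and the round handles of a
Morse--Smale flow need not provide one, since handles of the same index may
be attached on top of each other. For $X$ of constant curvature,
Corollary~\ref{cor:negative}\,(i) can be deduced from the non-vanishing of
the Euler characteristic or the $L^2$-torsion, see
\cite[Chapter~3]{luec02}. In variable curvature that argument would need
\cite[Conjecture~11.3]{luec02}, and it does not cover manifolds that merely
map to~$X$.

For surfaces, a mapping torus of positive simplicial volume forces positive
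entropy for \emph{every} map in the isotopy class. One may ask whether the
same holds for smooth diffeomorphisms in all dimensions; see \cite{befr22}
for the simplicial volume of mapping tori as an invariant of mapping classes.
We do not settle that question. Corollary~\ref{cor:negative}\,(ii) answers it
only on an open and dense set, and only when the simplicial volume is
positive because of a map to a negatively curved manifold.
\end{rem}

In Section~\ref{section:orbits} we associate with each closed orbit a module
over the group ring~$\C\Gamma$. Hyperbolicity implies that these modules lie
in an abelian category in which every object has finite length, and the
twisted homology of $M$ belongs to this category. In
Section~\ref{section:signature} we use algebraic surgery to reduce the
length, until the symmetric signature of $M$ is carried by cyclic subgroups.
This takes the place of a reordering of the round handles.

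Section~\ref{section:bundles} contains the construction of the Morse--Smale
mapping tori needed for the converse. The proofs are completed in
Section~\ref{section:proof}, where the Novikov conjecture for hyperbolic
groups turns the statement about the symmetric signature into one about
homology. In Section~\ref{section:example} we describe diffeomorphisms that
act trivially on the fundamental group and to which
Corollary~\ref{cor:negative} applies.

\section{The closed orbits}
\label{section:orbits}
From now on, $\Gamma$ is a torsion-free hyperbolic group. Every non-trivial
element of $\Gamma$ lies in a unique maximal cyclic subgroup, and each
maximal cyclic subgroup is its own normaliser; see
\cite[Chapter~III.$\Gamma$.3]{brha99}. We call $g\neq 1$ \emph{primitive} if
it generates a maximal cyclic subgroup. The ring $R:=\C\Gamma$ is given the
involution $\sum a_gg\mapsto\sum\overline{a}_gg^{-1}$. Modules are left
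modules, and the involution is used to turn duals into left modules.

\subsection{Modules induced from cyclic subgroups}
For $g$ primitive and $\mu\in\C$ with $|\mu|=1$, set
\[ V(g,\mu):=R/R(g-\mu)=R\otimes_{\C\langle g\rangle}\C_{\mu},\]
where $g$ acts on $\C_{\mu}$ as multiplication by~$\mu$. We call these
modules \emph{elementary}. As a vector space, $V(g,\mu)$ is a direct sum of
lines indexed by the cosets in $\Gamma/\langle g\rangle$, and $\Gamma$
permutes the lines as it permutes the cosets.

\begin{lem}
\label{lem:Schur}
If $V,V'$ are elementary, then $\Hom_R(V,V')$ has dimension at most one, and
its non-zero elements are isomorphisms.
\end{lem}

\begin{proof}
A non-zero homomorphism $V(g,\mu)\rightarrow V(h,\nu)$ is the same thing as a
vector $v\neq 0$ in $V(h,\nu)$ with $gv=\mu v$. The support of $v$ is a
finite, $g$-invariant set of cosets. If $a\langle h\rangle$ lies in the
support, a positive power of $g$ therefore belongs to
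$a\langle h\rangle a^{-1}$. This implies
$\langle g\rangle=a\langle h\rangle a^{-1}$. Since $\langle h\rangle$ is its
own normaliser, at most one coset satisfies this equation, and $v$ lies in
the corresponding line. The homomorphism then maps the line indexed by
$b\langle g\rangle$ isomorphically to the one indexed by
$ba\langle h\rangle$, and this is a bijection of the index sets.
\end{proof}

Let $\calA$ be the full subcategory of those $R$-modules that have a finite
filtration with elementary quotients, including the zero module. It is closed
under extensions. The next lemma is an instance of Ringel's process of
simplification~\cite{ring76}; we include the short argument.

\begin{lem}
\label{lem:abelian}
The kernel, cokernel and image of any homomorphism between modules in $\calA$
belong to~$\calA$.
\end{lem}

\begin{proof}
First let $u\colon V\rightarrow B$ be non-zero, with $V$ elementary, and let
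$0=B_0\subset\cdots\subset B_m=B$ be a filtration with elementary quotients.
Take the least $j$ with $u(V)\subset B_j$. By Lemma~\ref{lem:Schur}, the
induced map $V\rightarrow B_j/B_{j-1}$ is an isomorphism. So $u$ is
injective, $B_j=B_{j-1}\oplus u(V)$, and $B/u(V)\in\calA$.

For a general $u\colon A\rightarrow B$ we argue by induction on the length of
a filtration of~$A$, whose first term we call~$V$. If $u(V)=0$, then $u$
descends to $\overline{u}\colon A/V\rightarrow B$ with the same cokernel, and
$\ker u$ is an extension of $\ker\overline{u}$ by~$V$. If $u(V)\neq 0$, then
$u$ is injective on~$V$, and the induced map $A/V\rightarrow B/u(V)$ has
kernel and cokernel isomorphic to those of~$u$. In either case the inductive
hypothesis applies. Finally, the image of $u$ is the kernel of the projection
of $B$ to the cokernel.
\end{proof}

Thus $\calA$ is an abelian category whose simple objects are the elementary
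modules. By the Jordan--H\"older theorem, each $A\in\calA$ has a well-defined
length $\ell(A)$, which is additive in short exact sequences.

By a \emph{complex} we mean a bounded chain complex of finitely generated
projective modules. A complex $C$ over $R$ is called \emph{admissible} if all
its homology modules lie in~$\calA$, and we then set
$\ell(C):=\sum_i\ell(H_i(C))$. By Lemma~\ref{lem:abelian} and the long exact
sequence, mapping cones and homotopy fibres of maps between admissible
complexes are admissible.

For a fixed integer $n$ we write $C^{\#}:=C^{n-*}$ for the dual complex. For
$V=V(g,\mu)$, let $V[j]$ be the complex $R\rightarrow R$ in degrees $j+1$
and~$j$ whose differential is right multiplication by $g-\mu$. Since $R$ is
free over the integral domain $\C\langle g\rangle$, the element $g-\mu$ is
not a zero divisor. Hence the only homology of $V[j]$ is $V$, in degree~$j$.

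\begin{lem}
\label{lem:dual}
The assignment $A\mapsto A^{\vee}:=\Ext^1_R(A,R)$ is an exact contravariant
functor from $\calA$ to itself, with $V^{\vee}\cong V$ for $V$ elementary.
For admissible complexes $C$ there are natural isomorphisms
\[ H_{n-1-i}(C^{\#})\cong H_i(C)^{\vee}.\]
Moreover, $V[j]^{\#}\simeq V[n-1-j]$.
\end{lem}

\begin{proof}
The involution sends $g-\mu$ to
$g^{-1}-\overline{\mu}=-\overline{\mu}g^{-1}(g-\mu)$. This proves the last
statement, and it shows that $V^{\vee}\cong V$ and $\Ext_R^p(V,R)=0$ for
$p\neq 1$. By induction on the length, $\Ext^p_R(A,R)=0$ for all
$A\in\calA$ and $p\neq 1$. So the functor is exact, and it takes values
in~$\calA$. The universal coefficient spectral sequence
$\Ext^p_R(H_i(C),R)\Rightarrow H^{p+i}(C)$ is concentrated in the column
$p=1$, which gives $H_i(C)^{\vee}\cong H^{i+1}(C)=H_{n-1-i}(C^{\#})$.
\end{proof}

\subsection{The twisted chain complex}
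\label{subsection:twist}
Let $M$ be connected, with fundamental group~$G$, and let
$\rho\colon G\rightarrow\Gamma$ be induced by~$c$. Suppose that $M$ carries
an essential non-singular Morse--Smale flow.

To dispose of the closed orbits that are trivial in~$\Gamma$, we twist by a
family of flat line bundles, a device that goes back to
Lusztig~\cite{lusz72}. There are finitely many such orbits~$\gamma$, all
non-zero in $H_1(M;\Q)$, so we can choose $a\in H^1(M;\R)$ with
$a(\gamma)\notin\frac{1}{2}\Z$ for each of them. The formula
\[ \theta_t(x):=\mathrm{e}^{2\pi\mathrm{i}ta(x)}\rho(x),\qquad
x\in G,\; t\in[0,1],\]
defines homomorphisms $\theta_t\colon\Z G\rightarrow R$ of rings with
involution. Set
\[ C(M):=R\otimes_{\theta_1}C_*(\widetilde{M}),\]
where $C_*(\widetilde{M})$ is the cellular chain complex of the universal
cover. The following computation is the one familiar from the study of the
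Reidemeister torsion of Morse--Smale flows, cf.~\cite{frie87}.

\begin{prop}
\label{prop:admissible}
The complex $C(M)$ is admissible.
\end{prop}

\begin{proof}
The flow determines a round handle decomposition
\[ \emptyset=M_0\subset M_1\subset\cdots\subset M_r=M,\]
see \cite{asim75,morg79}. Up to homotopy, $M_i$ is obtained from $M_{i-1}$ by
attaching, along its boundary, a $k$-disc bundle over a closed
orbit~$\gamma$. Let $\varepsilon=\pm1$ according as this bundle is orientable
or not. By the Thom isomorphism, the twisted homology of $(M_i,M_{i-1})$ is
that of the complex $R\rightarrow R$ in degrees $k+1$ and $k$ given by right
multiplication with
\[ \zeta\rho(\gamma)-1,\qquad\text{where }
\zeta:=\varepsilon\,\mathrm{e}^{2\pi\mathrm{i}a(\gamma)}.\]
Here $\gamma$ has been joined to the base point by some path.

If $\rho(\gamma)=1$, then $\zeta\neq 1$, and this homology vanishes.
Otherwise $\rho(\gamma)=g^m$ with $g$ primitive and $m\geq 1$, and
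\[ \zeta g^m-1=\zeta\,(g-\mu_1)\cdots(g-\mu_m)\qquad\text{with }|\mu_s|=1.\]
The differential is then injective, and its cokernel has a filtration with
quotients $V(g,\mu_s)$. So the twisted homology of every pair
$(M_i,M_{i-1})$ lies in~$\calA$. By the long exact sequences and
Lemma~\ref{lem:abelian}, the same is true inductively for each~$M_i$.
\end{proof}

\section{The symmetric signature}
\label{section:signature}

\subsection{Algebraic surgery}
We recall what we need from Ranicki's theory; see
\cite[Sections 1, 3 and~4]{rani80} and \cite[Section~1]{rani92}. Let $S$ be a
ring with involution in which $2$ is invertible. An $n$-dimensional
\emph{symmetric Poincar\'e complex} $(C,\varphi)$ over $S$ amounts to a
complex $C$ together with the homotopy class of a chain equivalence
$\varphi\colon C^{\#}\rightarrow C$ that is homotopic to its transpose. The
higher homotopies in the general definition carry no further information,
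because $2$ is invertible. The cobordism classes of such complexes form an
abelian group $L^n(S)$ under orthogonal sum, which is functorial in~$S$.
Acyclic complexes represent zero.

\emph{Algebraic surgery} is the following operation. Let
$f\colon C\rightarrow D$ be a chain map with $f\varphi f^{\#}\simeq 0$, and
let $F\rightarrow C$ be its homotopy fibre. Then $(C,\varphi)$ is cobordant
to a symmetric Poincar\'e complex $(C',\varphi')$, where $C'$ is the mapping
cone of a lift $D^{\#}\rightarrow F$ of~$\varphi f^{\#}$.

\subsection{Reduction to cyclic subgroups}
The proof of the next proposition follows the pattern of d\'evissage for Witt
groups of abelian and derived categories, see \cite{qss79,bawa02}.

\begin{prop}
\label{prop:cyclic}
Let $(C,\varphi)$ be an $n$-dimensional symmetric Poincar\'e complex over $R$
with $C$ admissible. If $n$ is even, its class in $L^n(R)$ is zero. If $n$ is
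odd, this class is a sum of elements in the images of the maps
$L^n(\C\langle g\rangle)\rightarrow L^n(R)$, with $g$ primitive.
\end{prop}

\begin{proof}
We use induction on $\ell(C)$. For $\ell(C)=0$ there is nothing to prove.
Otherwise, let $j$ be the largest integer with $H_j(C)\neq 0$. By
Lemma~\ref{lem:dual} and Poincar\'e duality we have $H_{n-1-j}(C)\neq 0$, and
hence
\begin{equation}
\label{eqn:degree}
n-1-2j\leq 0.
\end{equation}
Choose an elementary submodule $V=V(g,\mu)$ of $H_j(C)$. A cycle $z$
representing its generator, together with a chain whose boundary is
$(g-\mu)z$, defines a chain map $\nu\colon V[j]\rightarrow C$ that is
injective on homology. Let $\psi$ be a homotopy inverse of~$\varphi$, and set
\[ D:=V[j]^{\#}\simeq V[n-1-j],\qquad
f:=\nu^{\#}\psi\colon C\longrightarrow D.\]
By Lemma~\ref{lem:dual}, the map $f$ is surjective on homology. Its homotopy
fibre $\iota\colon F\rightarrow C$ is therefore admissible, with
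$\ell(F)=\ell(C)-1$. The symmetry of $\varphi$ gives
$\varphi f^{\#}\simeq\nu$ under the identification $D^{\#}=V[j]$. So the
obstruction to surgery is the homotopy class
\[ [f\nu]\in\bigl[V[j],V[n-1-j]\bigr]=\Ext_R^{n-1-2j}(V,V).\]

(i) Suppose that $f\nu\simeq 0$. Surgery replaces $C$ by the mapping cone
$C'$ of a lift $V[j]\rightarrow F$ of~$\nu$. This lift is injective on
homology, since $\nu$ is. Hence $C'$ is admissible with
$\ell(C')=\ell(C)-2$, and the inductive hypothesis applies.

(ii) Suppose that $f\nu\not\simeq 0$. By \eqref{eqn:degree} this forces
$n=2j+1$; in particular, this case does not arise for even~$n$. By
Lemma~\ref{lem:Schur}, the map $f\nu$ is a chain equivalence, and so is
$(\nu,\iota)\colon V[j]\oplus F\rightarrow C$. With respect to this
splitting, the off-diagonal entries of $\psi$ are
$\nu^{\#}\psi\iota=f\iota\simeq 0$ and its transpose. We obtain an orthogonal
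decomposition
\[ (C,\varphi)\simeq(V[j],\varphi_1)\oplus(F,\varphi_2),\]
and the inductive hypothesis applies to the second summand.

It remains to treat the first summand. Put $S=\C\langle g\rangle$. Then
$V[j]=R\otimes_SB$, where $B$ is the complex $S\rightarrow S$ with
differential $g-\mu$. The space $[B^{\#},B]$ of homotopy classes over $S$ is
a complex line spanned by a chain equivalence. By Lemma~\ref{lem:Schur}, the
same is true for $[V[j]^{\#},V[j]]$ over~$R$. Extension of scalars is thus a
bijection between the two lines, and it commutes with transposition.
Consequently, $\varphi_1$ is induced from a symmetric Poincar\'e structure
on~$B$.
\end{proof}

\section{Projective bundles}
\label{section:bundles}
In this section we show that the ideal of classes of signature zero in the
rational bordism ring $\Omega_*\otimes\Q$ is generated by Morse--Smale
mapping tori.

\begin{lem}
\label{lem:invariant}
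A diffeomorphism $\tau$ that preserves a Morse function $h$ is isotopic to a
Morse--Smale diffeomorphism.
\end{lem}

\begin{proof}
Let $\phi$ be the time-one map of a negative gradient flow of~$h$, and set
$f=\phi\circ\tau$. Then $h\circ f\leq h$, with equality exactly on the
critical set of~$h$. Since this set is finite and invariant, it equals the
chain recurrent set of~$f$.

Let $x$ be a critical point of period~$p$, and let $Q$ be the Hessian form of
$h$ at~$x$. At critical points, the derivative of $\tau$ preserves the
Hessian forms, and the derivative of $\phi$ strictly decreases them. So
$Q(D_xf^p(v))<Q(v)$ for $v\neq 0$. The same inequality holds for the
Hermitian extension of $Q$ to the complexified tangent space, which shows
that $D_xf^p$ has no eigenvalue of modulus one.

Thus $f$ has a finite, hyperbolic chain recurrent set. This property is
$C^1$-open by the $\Omega$-stability theorem~\cite{shub87}. A Kupka--Smale
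diffeomorphism close to $f$ is therefore Morse--Smale.
\end{proof}

Let $E$ be a Hermitian line bundle over $T^4=\R^4/\Z^4$ with first Chern
class $e=[\rmd x_1\wedge\rmd x_2+\rmd x_3\wedge\rmd x_4]$. For $k\geq 2$ set
$r=2k-2$, and let
\[ Z_k:=\mathrm{P}(E\oplus\C^r)\longrightarrow T^4\]
be the bundle of complex lines. Its total space has dimension~$4k$.

\begin{lem}
\label{lem:torus}
For every manifold~$Y$, the products $Y\times S^1$ and $Y\times Z_k$ are
mapping tori of Morse--Smale diffeomorphisms.
\end{lem}

\begin{proof}
The coordinate $x_1$ fibres $Z_k$ over the circle. On the fibre $\{x_1=0\}$
consider the function
\[ h=\sum_{i=2}^4\cos(2\pi x_i)+
\frac{\sum_{s=0}^r s|z_s|^2}{\sum_{s=0}^r|z_s|^2},\]
where $z_0\in E$ and $z_1,\ldots,z_r\in\C$ are homogeneous coordinates. In a
local unitary trivialisation of~$E$, this is the sum of Morse functions on
$T^3$ and on~$\CP^r$, so it is a Morse function. Parallel transport in the
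$x_1$-direction with respect to a unitary connection on $E$ gives a monodromy
$\tau$ preserving~$h$. If $h_Y$ is a Morse function on~$Y$, then
$\mathrm{id}_Y$ preserves~$h_Y$, and $\mathrm{id}_Y\times\tau$ preserves
$h_Y+h$. Now apply Lemma~\ref{lem:invariant}.
\end{proof}

\begin{lem}
\label{lem:generators}
The ring $\Omega_*\otimes\Q$ is the polynomial ring on
$\CP^2,Z_2,Z_3,\ldots$, and a homogeneous element has signature zero if and
only if it lies in the ideal generated by the~$Z_k$.
\end{lem}

\begin{proof}
For the first claim it suffices to show that the characteristic number
$s_k(p)[Z_k]$ is non-zero; see \cite[Sections 16 and~18]{mist74}. Let $y$ be
the first Chern class of the dual of the tautological line bundle. The
tangent bundle of $Z_k$ is stably isomorphic to a complex bundle whose Chern
roots are $y+e$ and $r$ copies of~$y$. Using the relations $y^r(y+e)=0$ and
$e^3=0$, we find
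\[ s_k(p)=(y+e)^{r+2}+ry^{r+2}=\frac{r(r+3)}{2}\,e^2y^r.\]
Since $e^2[T^4]=2$, we get $s_k(p)[Z_k]=r(r+3)\neq 0$.

The signature is a ring homomorphism. It equals $1$ on~$\CP^2$, and it
vanishes on $Z_k$ because this manifold fibres over the circle. The second
claim follows.
\end{proof}

\section{Proof of the main theorem}
\label{section:proof}

\subsection{The assembly map}
For a discrete group~$G$, let $C^*G$ be its maximal group $C^*$-algebra, and
let
\[ \mu_G\colon K_n(BG)\longrightarrow K_n(C^*G)\]
be the assembly map, which is natural in~$G$. We use the following results.

\begin{enumerate}
\item[(A)] For unital complex $C^*$-algebras $A$ there is a homomorphism
$\sign\colon L^n(A)\rightarrow K_n(A)$, natural with respect to unital
$*$-homomorphisms. See \cite{hiro05,lani18}.
\item[(B)] Let $M$ be a connected $n$-manifold with fundamental group $G$ and
classifying map $u\colon M\rightarrow BG$. Poincar\'e duality makes
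$C_*(\widetilde{M};\C)$ a symmetric Poincar\'e complex, whose class
$\sigma^*(M)\in L^n(\C G)$ is the symmetric signature of Mishchenko and
Ranicki. Its image in $K_n(C^*G)\otimes\Q$ is a non-zero multiple of
$\mu_G(u_*[D_M])$, where $[D_M]\in K_n(M)$ is the class of the signature
operator. In each degree, $\ch[D_M]$ is a non-zero multiple of
$L(M)\cap[M]$. See \cite{kasp88,hiro05,lani18}.
\item[(C)] The map $\mu_{\Z}$ is an isomorphism, and $\mu_{\Gamma}$ is
rationally injective for hyperbolic groups~$\Gamma$. See
\cite{como90,kask03}.
\end{enumerate}

\subsection{The obstruction}
We prove Theorem~\ref{thm:main}\,(a), and may assume that $M$ is connected.
We keep the notation of Section~\ref{subsection:twist}.

The maps $\theta_t$ extend to a pointwise norm-continuous path of unital
$*$-homomorphisms $C^*G\rightarrow C^*\Gamma$, where $\theta_0$ is induced
by~$\rho$. Hence $\theta_0$ and $\theta_1$ induce the same map in
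$K$-theory. By (A), (B) and the naturality of the assembly map, the image of
\[ (\theta_1)_*\sigma^*(M)\in L^n(R)\]
in $K_n(C^*\Gamma)\otimes\Q$ is a non-zero multiple of
$\mu_{\Gamma}(c_*[D_M])$.

The class $(\theta_1)_*\sigma^*(M)$ is represented by a symmetric Poincar\'e
structure on the complex $C(M)$, which is admissible by
Proposition~\ref{prop:admissible}. If $n$ is even,
Proposition~\ref{prop:cyclic} and (C) show that $c_*[D_M]$ vanishes
rationally.

If $n$ is odd, Proposition~\ref{prop:cyclic} and (A) show that
$\mu_{\Gamma}(c_*[D_M])$ is a rational linear combination of classes coming
from groups $K_n(C^*\langle g\rangle)$. By~(C), each of these is the image
under $\mu_{\Gamma}$ of a class coming from the circle $B\langle g\rangle$.
Since $\mu_{\Gamma}$ is rationally injective, $c_*[D_M]$ is itself a rational
linear combination of classes in the images of maps
$K_1(S^1)\rightarrow K_1(B\Gamma)$.

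In both cases, $\ch(c_*[D_M])$ lies in $H_1(\Gamma;\Q)$. By the last
statement in~(B), this means that $\sigma_d(M,c)=0$ for $d\neq 1$.

\subsection{The realisation}
We turn to Theorem~\ref{thm:main}\,(b). Choose a homogeneous basis
$(e_{\alpha})$ of $H_*(\Gamma;\Q)$ consisting of the images of fundamental
classes under maps $c_{\alpha}\colon Y_{\alpha}\rightarrow B\Gamma$, where
$Y_{\alpha}$ is a circle whenever $e_{\alpha}$ has degree one. The classes
$[Y_{\alpha},c_{\alpha}]$ form a basis of $\Omega_*(B\Gamma)\otimes\Q$ as a
module over $\Omega_*\otimes\Q$, see~\cite{cofl64}. So we can write
\[ [M,c]=\sum_{\alpha}[Y_{\alpha},c_{\alpha}]\times P_{\alpha}\]
with $P_{\alpha}\in\Omega_*\otimes\Q$ of degree $n-\deg e_{\alpha}$. The
Hirzebruch class is multiplicative, and therefore
\[ c_*\bigl(L(M)\cap[M]\bigr)=\sum_{\alpha}\sign(P_{\alpha})\cdot
(e_{\alpha}+\text{terms of lower degree}).\]

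Suppose that some $P_{\alpha}$ has non-zero signature, and let $d$ be the
largest degree of $e_{\alpha}$ for which this happens. Then
$\sigma_d(M,c)\neq 0$, so $d=1$ by assumption. It follows that $n\equiv 1$
mod~$4$, and the coefficient of the basis element of degree zero vanishes.
Thus, in any case, $\sign(P_{\alpha})=0$ whenever $\deg e_{\alpha}\neq 1$.

By Lemma~\ref{lem:generators}, the class $[M,c]$ is a rational linear
combination of classes represented by manifolds of the form $Y\times S^1$
and $Y\times Z_k$. After clearing denominators and killing torsion, a
positive multiple of $[M,c]$ is represented by a disjoint union of such
manifolds, suitably oriented. Lemma~\ref{lem:torus} completes the proof of
Theorem~\ref{thm:main}.

\subsection{Negatively curved manifolds}
We deduce Corollary~\ref{cor:negative}. The manifold $X$ is a classifying
space for its fundamental group~$\Gamma$, which is torsion-free and
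hyperbolic. Put $n=\dim X\geq 2$.

For (i) we may pass to the orientation cover, since contractible closed
orbits project to contractible loops and $\Gamma$ is torsion-free. A
non-singular Morse--Smale flow without contractible closed orbits would be
essential for $c=\mathrm{id}_X$. This is impossible, because
$\sigma_n(X,\mathrm{id}_X)=[X]\neq 0$.

In (ii), a map $c\colon M_f\rightarrow X$ of non-zero degree has
$\sigma_n(M_f,c)\neq 0$. Isotopic diffeomorphisms have diffeomorphic mapping
tori, so the isotopy class of $f$ contains no smooth Morse--Smale
diffeomorphism. As the Morse--Smale condition is $C^1$-open, it contains none
of class $C^1$ either. By a theorem of Crovisier~\cite{crov10}, every
diffeomorphism of a closed manifold can be $C^1$-approximated by ones that
are Morse--Smale or have a transverse homoclinic point. The second property
is open and implies positive topological entropy. This proves the corollary.

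\section{The double of an open book}
\label{section:example}
For surfaces, the entropy of a mapping class is accounted for by the growth
of its action on the fundamental group, and this growth bounds the entropy
from below in all dimensions~\cite{bowe78}. The following examples show that
the obstruction in Corollary~\ref{cor:negative} is of a different kind.

\begin{prop}
Let $X$ be a closed, connected, oriented, negatively curved manifold of
dimension $2k+1\geq 7$. There is a connected $2k$-manifold $N$ with
$\pi_1(N)\cong\pi_1(X)$, and a diffeomorphism $f$ of $N$ inducing the
identity on $\pi_1(N)$, such that $M_f$ admits a map of degree one to~$X$. No
power $f^m$ with $m\neq 0$ is isotopic to a Morse--Smale diffeomorphism.
\end{prop}

\begin{proof}
By the work of Lawson~\cite{laws78} and Quinn~\cite{quin79}, $X$ has an open
book decomposition
\[ X=M_{\phi}\cup(\partial P\times D^2)\]
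whose page $P$ is a $2k$-dimensional handlebody with handles of index at
most~$k$. The monodromy $\phi$ is the identity near~$\partial P$. Since
$k\geq 3$, the boundary $\partial P$ is connected, and its inclusion in $P$
induces an isomorphism of fundamental groups. Hence $\phi$ acts trivially on
$\pi_1(P)$, and $\pi_1(X)\cong\pi_1(P)$.

Let $N$ be the double of~$P$, and let $f$ be equal to $\phi$ on one half and
to the identity on the other. Then $\pi_1(N)\cong\pi_1(P)$, and $f$ acts
trivially on this group. We have
\[ M_f=M_{\phi}\cup\bigl(\partial P\times S^1\times[0,1]\bigr)
\cup(P\times S^1).\]
Map the first piece to $X$ by the inclusion, and the second one onto
$\partial P\times D^2$ by collapsing $S^1\times\{1\}$ to the centre of the
disc. On the third piece take the projection to~$P$, followed by an
identification of $P$ with a page extended up to the binding. The resulting
map $M_f\rightarrow X$ has degree one. Since $M_{f^m}$ is a finite cover
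of~$M_f$, the last claim follows from Corollary~\ref{cor:negative}.
\end{proof}

The same manifold $X$ illustrates the role of the signature in
Theorem~\ref{thm:main}. The product $X\times Z_2$ is a Morse--Smale mapping
torus, although its bordism class over $X$ has infinite order. On the other
hand, no non-zero multiple of $X\times\CP^2\times\CP^2$ is bordant over $X$
to a Morse--Smale mapping torus.

\end{document}
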